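\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Car}{Car}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
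\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{setup}[lemma]{Setup}
\numberwithin{equation}{section}

\title[Morphisms from $X_0(N)$ to curves of genus at least $2$]{Morphisms from the modular curve $X_0(N)$ to curves of genus at least $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X_0(N)\to Y$ be a non-constant morphism over $\Q$. If $Y$ has genus $\geq3$, we prove that $f$ is the quotient by a Fuchsian group containing $\Gamma_0(N)$, for every $f$ when $N$ is odd and for every $N$ when $f$ is new. If $N$ is odd and $Y$ has genus $2$, then $f$ is such a quotient followed by a map of degree at most $2$. The level $645$ shows that the bounds on the genus and on the degree are optimal.

This extends a theorem of Derickx and Orli\'c on prime levels $p<3000$. As an application, we show that outside a finite set of composite levels the maps $X_0(p)\to X_0^+(p)$ are the only new morphisms of degree $>1$ from a curve $X_0(N)$ to a curve of genus $\geq2$.
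\end{abstract}

\maketitle

\section{Introduction}

A Fuchsian group $\Gamma$ commensurable with $\PSL_2(\Z)$ acts on the extended upper half plane $\HH^*$, and the quotient $\Gamma\backslash\HH^*$ is a smooth projective curve. The group $\Gamma_0(N)$ gives the curve $X_0(N)$, which is defined over $\Q$. We write $X_0^*(N)$ for its quotient by all Atkin--Lehner involutions, so that $X_0^*(p)=X_0^+(p)$ for a prime $p$. All our curves are smooth, projective and geometrically integral unless stated otherwise, and morphisms between curves are non-constant.

The nature of a morphism $X_0(N)\to Y$ depends on the genus $g(Y)$. Genus $0$ leads to the gonality of $X_0(N)$ \cite{Ogg,Abr}, and genus $1$ to modular parametrizations of elliptic curves. For $g(Y)\geq2$ the de Franchis--Severi theorem leaves only finitely many morphisms at each level, and one can hope to describe all of them. Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} proved finiteness theorems as the level varies. Derickx and Orli\'c obtained the following classification by a computation with the abelian subvarieties of $J_0(p)$.

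\begin{theorem}[Derickx, Orli\'c \cite{DO}]\label{thm:DO}
For a prime $p<3000$, every morphism over $\Q$ of degree $>1$ from $X_0(p)$ to a curve of genus $\geq2$ is isomorphic to $X_0(p)\to X_0^+(p)$.
\end{theorem}

They conjectured the same for all primes, and they pointed to new morphisms as the setting for composite levels. In this paper we treat new morphisms of every level, and arbitrary morphisms of odd level. A composite level has more obvious quotients than a prime level, so we first say what the expected answer is.

\begin{definition}
Let $f:X_0(N)\to Y$ be a morphism and $\tilde f:\HH\to Y(\CC)$ the induced map. The Fuchsian group
\[\Gamma_f=\{\gamma\in\PSL_2(\R):\tilde f\circ\gamma=\tilde f\}\]
contains the image of $\Gamma_0(N)$ with finite index, and $f$ factors through $X_f=\Gamma_f\backslash\HH^*$. We denote the degree of $X_f\to Y$ by $e(f)$, and call $f$ \emph{modular} if $e(f)=1$.

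Let $S(f)\subseteq S_2(\Gamma_0(N))$ be the pullback of $H^0(Y_\CC,\Omega^1)$. We say that $f$ is \emph{new at} a prime $p$ if $p\nmid N$ or $S(f)$ lies in the $p$-new subspace. It is \emph{new} if it is new at every prime.
\end{definition}

The first main result puts no bound on the level.

\begin{theorem}\label{thm:main}
Let $f:X_0(N)\to Y$ be a morphism over $\Q$ with $g(Y)\geq3$. Suppose that $f$ is new at $2$ and, if $12\mid N$, also new at $3$. Then $f$ is modular.

In particular, $f$ is modular whenever $N$ is odd or $f$ is new.
\end{theorem}

Non-modular morphisms do exist in genus $2$. For odd levels the second main result shows that they all come from involutions of modular curves of small genus.

\begin{theorem}\label{thm:genus2}
Let $N$ be odd and let $f:X_0(N)\to Y$ be a morphism over $\Q$ with $g(Y)=2$. Then $e(f)\leq2$ and $g(X_f)\leq6$.
\end{theorem}

Neither proof uses a computer. For squarefree levels the theorems take the following form, in which the field of definition is arbitrary.

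\begin{corollary}\label{cor:squarefree}
Let $N$ be odd and squarefree.
\begin{enumerate}
\item[(a)] Let $f:X_0(N)_\CC\to Y$ be a morphism with $g(Y)\geq2$. Up to an Atkin--Lehner involution of $X_0(N)$, it factors as
\[X_0(N)\to X_0(M)\to X_0(M)/W\to Y,\]
where $M\mid N$, the group $W$ consists of Atkin--Lehner involutions, and the first two maps are the natural ones. The last map is an isomorphism, or else it has degree $2$, $g(Y)=2$ and $g(X_0(M)/W)\leq6$.
\item[(b)] The curve $X_0^*(N)_\CC$ has a morphism of degree $>1$ to a curve of genus $\geq2$ if and only if $N=645$.
\item[(c)] Theorem \ref{thm:DO} holds for all primes and over $\CC$.
\end{enumerate}
\end{corollary}

The morphism of level $645$ was found by Bars and Gonz\'alez \cite{BG}. It has $e(f)=2$, so the bounds $g(Y)\geq3$ and $e(f)\leq2$ above cannot be improved.

Our last result shows that, for new morphisms, the pattern of Theorem \ref{thm:DO} persists at almost every level.

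\begin{theorem}\label{thm:new}
Let $N$ be composite, and suppose that there is a new morphism $X_0(N)\to Y$ over $\Q$ with $g(Y)\geq3$. Then every prime factor of $N$ lies in
\[\mathcal M=\{2,3,5,7,11,13,17,19,23,29,31,41,47,59,71\}.\]
If $N$ is squarefree, then $N\leq4189=59\cdot71$, and this bound is attained.

Consequently, for all $N$ outside a finite set of composite numbers, a new morphism over $\Q$ of degree $>1$ from $X_0(N)$ to a curve of genus $\geq2$ exists only if $N$ is prime, and it is then isomorphic to $X_0(N)\to X_0^+(N)$.
\end{theorem}

The proofs compare the divisors $f_*T_\ell x$ as $x$ runs through a fibre of $f$, for $\ell=2$ or $3$. If they are all equal, then $f$ is modular. Playing a Hecke correspondence against small linear systems is a standard way to study automorphisms of modular curves; see Kenku and Momose \cite{KM}, Baker and Hasegawa \cite{BH}, and the recent work of Dose, Lido and Mercuri \cite{DLM}. In our situation $Y$ may have such linear systems. We then attach to each point of the generic fibre the Deligne--Tate lift of Frobenius \cite{Katz}, and determine the leading term of the difference of two lifts. Differences of Frobenius lifts are familiar from \cite{DI}, and the derivation in Lemma \ref{lem:b} is dual to the differential that Ihara \cite{Ihara} attaches to a congruence relation.

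We do not settle the morphisms of even level excluded by the hypothesis of Theorem \ref{thm:main}; see Question \ref{q}. The plan of the paper is the following.
\begin{itemize}
\item Section \ref{sec:known} collects the earlier results that we use.
\item Section \ref{sec:hecke} gives the criterion for modularity and compares Frobenius lifts.
\item Section \ref{sec:odd} treats odd levels and proves Theorem \ref{thm:genus2}.
\item Section \ref{sec:even} treats even levels and completes the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:app} proves Corollary \ref{cor:squarefree} and Theorem \ref{thm:new}, and discusses the remaining case.
\end{itemize}

\section{Previous results on morphisms of modular curves}\label{sec:known}

\begin{theorem}[{\cite[Proposition 2.11, Theorems 1.3 and 1.10]{BGGP}}]\label{thm:BGGP}
Consider morphisms $f:X_0(N)\to Y$ with $g(Y)\geq2$.
\begin{enumerate}
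\item[(a)] The space $S(f)$ determines the subfield $f^*\CC(Y)$. An automorphism of $X_0(N)$ which preserves $S(f)$ descends to $Y$.
\item[(b)] Only finitely many $N$ admit a new $f$ over $\Q$ with a given value of $g(Y)$.
\item[(c)] Only finitely many multiples $N$ of a given prime admit a new $f$ over $\Q$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are stated in \cite{BGGP} for the curves $Y$. The curve determines $N$, because $J(Y)$ has conductor $N^{g(Y)}$.

\begin{theorem}\label{thm:aut}
Let $N$ be squarefree.
\begin{enumerate}
\item[(a)] \textup{(Kenku, Momose \cite{KM})} If $g(X_0(N))\geq3$, every non-trivial automorphism of $X_0(N)$ is an Atkin--Lehner involution.
\item[(b)] \textup{(Bars, Gonz\'alez \cite[Theorems 1 and 2]{BG})} The curve $X_0^*(N)$ is a double cover of a curve of genus $2$ if and only if $N\in\{366,645\}$.
\item[(c)] \textup{(See \cite{GL})} If $X_0^*(N)$ has genus $0$, then $N\leq119$. For a prime $N$ it has genus $0$ if and only if $N\in\mathcal M$.
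\end{enumerate}
\end{theorem}

\begin{theorem}[{Liu, Lorenzini \cite[Corollary 4.10]{LL}}]\label{thm:LL}
Let $X\to Y$ be a morphism of curves of genus $\geq2$ over $\Q_\ell$. If $X$ has a smooth projective model over $\Z_\ell$, then so does $Y$, and the morphism extends to a finite morphism of the models.
\end{theorem}

The last ingredient is an instance of Serre's explicit formula method \cite{Serre83}.

\begin{lemma}\label{lem:points}
If a curve of genus $g$ over $\F_4$ has $N_i$ points over $\F_{4^i}$, then
\[32N_1+8N_2+N_3\leq80g+361.\]
In particular, $N_1\leq2g+8$.
\end{lemma}

\begin{proof}
Write $N_i=4^i+1-2^{i+1}\sum_{j=1}^g\cos i\theta_j$. For $w=\exp(\theta\sqrt{-1})$ we have
\[0\leq|1+2w+2w^2+w^3|^2=10+16\cos\theta+8\cos2\theta+2\cos3\theta.\]
Summing over the $\theta_j$ gives the first inequality. The second follows from $N_2,N_3\geq N_1$.
\end{proof}

\section{Hecke correspondences and lifts of Frobenius}\label{sec:hecke}

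From now on $X=X_0(N)$. For a prime $\ell$, the correspondence $T_\ell$ sends $\tau$ to the sum of the points $(\tau+j)/\ell$, $0\leq j<\ell$, together with the point $\ell\tau$ if $\ell\nmid N$. We say that $T_\ell$ \emph{descends} along a morphism $\pi:X\to C$ if, apart from finitely many $x$, the divisor $\pi_*T_\ell x$ depends only on $\pi(x)$.

\begin{lemma}\label{lem:criterion}
If some $T_\ell$ descends along $\pi$, then $\pi$ is modular.
\end{lemma}

\begin{proof}
Let $U=\{\operatorname{Im}\tau>c\}$, with $c$ so large that $\tilde\pi(U)$ avoids the images of the cusps, of the elliptic points and of the ramification points of $\pi$. The holomorphic maps $\gamma:U\to\HH$ with $\tilde\pi\circ\gamma=\tilde\pi$ form $\deg\pi$ classes modulo $\Gamma_0(N)$. We must show that each of them lies in $\PSL_2(\R)$.

Let $\Sigma$ be the finite set of their Schwarzian derivatives. It is stable under $\tau\mapsto\tau+1$, so its elements have a common period $m\geq1$. Apply the hypothesis to the points $\ell\tau$ and $\gamma(\ell\tau)$. By the identity theorem, one of the matrices $M$ defining $T_\ell$ satisfies $\tilde\pi(M\gamma(\ell\tau))=\tilde\pi(\tau)$ for all $\tau\in U$. Hence $s(\tau)\mapsto\ell^2s(\ell\tau)$ is an injection of $\Sigma$ into itself, and there is $n\geq1$ with $s(\tau)=\ell^{2n}s(\ell^n\tau)$ for all $s\in\Sigma$. So $s$ has the periods $m/\ell^{nj}$ for all $j$. It is therefore constant, and the constant is $0$.

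Thus $\gamma$ is a M\"obius transformation, and $\tilde\pi=\tilde\pi\circ\gamma$ on the connected set $\HH\cap\gamma^{-1}\HH$. The map $\tilde\pi$ cannot be continued across a boundary point of $\HH$, since every $\Gamma_0(N)$-orbit accumulates there. So neither of the discs $\HH$ and $\gamma^{-1}\HH$ contains a boundary point of the other, and they are equal.
\end{proof}

For the rest of this section $\ell\nmid N$ and $T=T_\ell$. We fix an embedding $\Q_\ell\subset\CC$ and a morphism $f:X\to Y$ over $\Q_\ell$ with $g=g(Y)\geq2$. We denote the smooth models of Theorem \ref{thm:LL} by $\cX,\cY$, and their special fibres by $\ol X,\ol Y$. The letters $F$ and $V$ stand for Frobenius and Verschiebung.

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item[(a)] The Rosati-symmetric element $t=f_*Tf^*/\deg f$ of $\End(J(Y))\otimes\Q$ satisfies $f_*T=tf_*$.
\item[(b)] If $\ell=2$, or if $Y$ is hyperelliptic of genus $\geq\ell$, then $\bar f:\ol X\to\ol Y$ is separable.
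\end{enumerate}
\end{lemma}

\begin{proof}
By the Eichler--Shimura relation, both $T$ and $t$ reduce to $F+V$. This gives (a), since reduction is injective on homomorphisms.

It also shows that $t$ acts as $F+V$ on $H^1_{\rm dR}(\cY/\Z_\ell)=H^1_{\rm cris}(\ol Y)$. So $t$ preserves $H^0(\cY,\Omega^1)$ and reduces there to the Cartier operator $\Car$ \cite{Oda}. The same holds for $T$ on $\cX$. Divide $df:f^*\Omega^1_\cY\to\Omega^1_\cX$ by the largest possible power of $\ell$ and reduce. We obtain an injection $H^0(\ol Y,\Omega^1)\to H^0(\ol X,\Omega^1)$ which commutes with $\Car$ and acts as $\bar f^*$ on ratios of forms. Let $W$ be its image.

The hypothesis provides a form $\omega\neq0$ and a function $z$ with $dz\neq0$ on $\ol Y$ such that $\omega,z\omega,\dots,z^{\ell-1}\omega$ are regular. For $\ell=2$ this is the separability of the canonical map. The operator $\Car$ cannot kill all these forms, so $\Car W\neq0$.

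Suppose that $\bar f$ is inseparable. Then all ratios of non-zero elements of $W$ are $\ell$-th powers. As $\Car(u^\ell\omega)=u\Car\omega$, the operator $\Car$ is injective on $W$, and the finite set of ratios is closed under taking $\ell$-th roots. So all ratios are constant, contradicting $\dim W\geq2$.
\end{proof}

\begin{setup}\label{setup}
Assume that $\bar f$ is separable. Let $R$ be the completed strict henselization of $\cY$ at the generic point of $\ol Y$. It is a discrete valuation ring with uniformizer $\ell$, and its residue field $K$ is a separable closure of $\F_\ell(\ol Y)$. The tautological point $y\in\cY(R)$ has $\deg f$ preimages $x\in\cX(R)$, which we call \emph{sheets}.

The divisor $T\subset\cX\times\cX$ is symmetric, and its special fibre is the sum of the graph of $F$ and its transpose \cite{DR}. By Hensel's lemma, over the completed local ring of $\cX$ at the generic point of $\ol X$, it is the sum of the graph of a Frobenius lift $\varphi$ and its transpose. This is the Deligne--Tate lift, given on $q$-expansions by $q\mapsto q^\ell$. A sheet $x$ makes $R$ an unramified extension of that ring, so $\varphi$ extends uniquely to a Frobenius lift $\varphi_x:R\to R$.

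Put $D(x)=f_*Tx$. This is a relative divisor on $\cY_R$ whose special fibre
\[\ol D=Fy+\ell F^{-1}y\]
is independent of $x$. Let $z$ be a rational function on $\cY$ with $dz\neq0$ on $\ol Y$. We write $z$ for its value in $R$ and $Z$ for the function on $\cY_R$. The elements $1,z,\dots,z^{\ell-1}$ form a basis of $R$ over $\varphi_x(R)$. Near its support, $D(x)$ has the equation
\[\Pi_x(Z)=(Z-\varphi_x(z))\,M_x(Z),\]
where $M_x\equiv Z^\ell-z\pmod\ell$ is the monic polynomial of degree $\ell$ that vanishes at $z$ after $\varphi_x$ is applied to its coefficients. Each of $D(x)$, $\varphi_x(z)$ and $\varphi_x$ determines the other two.

Let $C$ be the normalization of the image of $(f,f_*T):X\to Y\times\Sym^{\ell+1}Y$. Then $f$ factors over $\Q_\ell$ as
\[X\xrightarrow{\ \pi\ }C\xrightarrow{\ \rho\ }Y,\qquad d:=\deg\rho.\]
The divisor $\pi_*Tx$ depends only on $\pi(x)$ and $\varphi_x$, and $\pi(x)$ determines $\varphi_x$. So $T$ descends along $\pi$, and Lemma \ref{lem:criterion} gives
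\begin{equation}\label{eq:e}
\pi\text{ is modular},\qquad e(f)\leq d,\qquad g(X_f)\leq g(C).
\end{equation}
By normality, $T$ induces a morphism $\cC\to\Sym^{\ell+1}\cC$ on the smooth model of $C$, and it reduces to $Q\mapsto FQ+\ell F^{-1}Q$. From now on we identify sheets with the same image in $\cC(R)$. There are then $d$ sheets, and their lifts $\varphi_x$ are distinct.
\end{setup}

Every $\delta\in K$ can be written uniquely as $\sum_{i=0}^{\ell-1}\delta_i^\ell z^i$ with $\delta_i\in K$. Put
\[\tilde\delta(Z)=\sum_i\delta_iZ^i,\qquad B_\delta(Z)=(Z-z^\ell)\,\tilde\delta(Z)-\delta\,(Z^\ell-z).\]
We call $\delta$ \emph{admissible} if some function in $H^0(\ol Y_K,\mathcal O(\ol D))$ has, along $\ol D$, the same principal parts as
\begin{equation}\label{eq:pp}
\frac{B_\delta(Z)}{(Z-z^\ell)(Z^\ell-z)}=\frac{\tilde\delta(Z)}{Z^\ell-z}-\frac{\delta}{Z-z^\ell}.
\end{equation}
If $h^0(\ol D)=1$, then only $0$ is admissible.

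\begin{lemma}\label{lem:dev}
Let $x\neq x'$ be sheets, and write $\varphi_{x'}(z)-\varphi_x(z)\equiv\ell^k\delta\pmod{\ell^{k+1}}$ with $k\geq1$ and $\delta\in K^\times$.
\begin{enumerate}
\item[(a)] Neither $k$ nor $\delta\,(dz)^{-\ell}$ depends on $z$, and $\Pi_{x'}-\Pi_x\equiv\ell^kB_\delta\pmod{\ell^{k+1}}$.
\item[(b)] If $D(x)\sim D(x')$, then $\delta$ is admissible.
\item[(c)] If $\ell=2$ and $D(x_1)+D(x_2)\sim D(x_3)+D(x_4)$, then the residue of $\sum_i(\varphi_{x_i}(z)-z^2)/2$ in $K$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is formally \'etale over $\Z_\ell[z]$, the two lifts agree modulo $\ell^k$, and
\[\varphi_{x'}(r)-\varphi_x(r)\equiv\ell^k\delta\,(dr/dz)^\ell\pmod{\ell^{k+1}}\qquad(r\in R).\]
Applied to the coefficients of $M_x$, this gives $M_{x'}-M_x\equiv\ell^k\tilde\delta$, and (a) follows.

For (b), take a function $\psi$ on $\cY_R$ with divisor $D(x')-D(x)$. Near the support it is a unit times $\Pi_{x'}/\Pi_x$, and elsewhere it is a unit. So $\psi$ is regular, hence constant, modulo $\ell^k$. After scaling we have $\psi=1+\ell^k\psi_1$, and the reduction of $\psi_1$ has the principal parts \eqref{eq:pp}. The same argument modulo $4$ proves (c), because $B_\delta$ is additive in $\delta$.
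\end{proof}

Now let $\ell\in\{2,3\}$ and let $Y$ be hyperelliptic of genus $\ell$. Write $\ol Y$ as $v^2+h(z)v=h_0(z)$ if $\ell=2$, and as $h^2=h_0(z)$ if $\ell=3$. In both cases the forms $z^i\,dz/h$ with $0\leq i<\ell$ are regular.

\begin{lemma}\label{lem:a}
In this situation every admissible $\delta$ is an $\F_\ell$-multiple of
\[a=\frac{h^{\ell+1}}{z^{\ell^2}-z}.\]
\end{lemma}

\begin{proof}
Let $w\,dz\in H^0(\ol Y,\Omega^1)$, and multiply \eqref{eq:pp} by this form. The residue at $Fy$ is $-\delta w^\ell$. The residue at $F^{-1}y$ is the coefficient of $Z^{\ell-1}$ in $\tilde\delta(Z)w(Z)$ modulo $Z^\ell-z$, which is $(\delta w)_{\ell-1}$. By the residue theorem, $\delta w^\ell=(\delta w)_{\ell-1}$.

Put $\Delta=\delta/h$ and $w=z^i/h$. Then $\Delta_{\ell-1-i}=\Delta z^{i\ell}/h^{\ell-1}$, and therefore
\[\Delta=\sum_i\Delta_{\ell-1-i}^\ell\,z^{\ell-1-i}=\Big(\frac{\Delta}{h^{\ell-1}}\Big)^\ell(z^{\ell^2}-z)^{\ell-1}.\]
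This says that $(\delta/a)^\ell=\delta/a$.
\end{proof}

We regard $a$ as the rational section $a\,(dz)^{-\ell}$ of $(\Omega^1)^{\otimes-\ell}$. When another coordinate $z$ is in use, $a$ denotes the coefficient of this section in that coordinate.

Let $P$ be a geometric point of the special fibre of a smooth model. A function $z$ on the model is \emph{adapted} to $P$ if it is regular at $P$, $dz(P)\neq0$, and $z(P)$ generates the field of definition of $P$. Then $z^{\ell^2}-z$ has order $\varepsilon(P)$ at $P$, where $\varepsilon(P)=1$ if $P$ is $\F_{\ell^2}$-rational and $\varepsilon(P)=0$ otherwise.

\begin{lemma}\label{lem:disc}
Let $Y$ be hyperelliptic of genus $\ell\in\{2,3\}$. Suppose that $d>1$ and that all $D(x)$ are linearly equivalent. For $P\in\ol Y(\ol\F_\ell)$ put $r(P)=\lfloor(\ord_Pa+\varepsilon(P))/\ell\rfloor$.
\begin{enumerate}
\item[(a)] A group of automorphisms of $R$ which permutes the polynomials $\Pi_x$ and fixes $B_a$ acts on these polynomials through an $\ell$-group. This applies to $\Gal(K/\F_\ell(\ol Y))$, so $d$ is a power of $\ell$.
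\item[(b)] For $z$ adapted to $P$, the coefficients of $B_a$ are regular at $P$, and one of them has order $\leq r(P)$. In particular $r(P)\geq0$.
\item[(c)] The discriminant of $\bar\rho$ has order at most $d(d-1)r(P)$ at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:dev} and \ref{lem:a}, every difference $\Pi_{x'}-\Pi_x$ has leading term $\pm\ell^kB_a$. So an automorphism which preserves a class of the $\Pi_x$ modulo $\ell^k$ permutes its subclasses modulo $\ell^{k+1}$ by a translation in $\F_\ell B_a$. Induction on $k$ gives (a).

Let $z$ be adapted to $P$, let $\alpha$ be a non-zero coefficient of $B_a$, and let $\beta(x)$ be the corresponding coefficient of $\Pi_x$. As $z$ is regular at $FP$ and $F^{-1}P$, the function $\beta$ on $\cC$ is regular above $P$. Its discriminant is
\[\prod_{x\neq x'}(\beta(x')-\beta(x))=\ell^mE,\]
where $E\in\mathcal O_{\cY,P}$ reduces to $\pm\alpha^{d(d-1)}$. Hence $\alpha$ is regular at $P$. Raising the coefficients of $B_a$ to the $\ell$-th power and putting $Z=z$ gives $(z-z^{\ell^2})a$, so some $\alpha$ has order $\leq r(P)$. Finally, the discriminant of $\rho$ divides $\ell^mE$ and is prime to $\ell$, so it divides $E$.
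\end{proof}

\section{Morphisms from $X_0(N)$ for odd $N$}\label{sec:odd}

In this section $N$ is odd, $\ell=2$, and we use Setup \ref{setup}.

\begin{lemma}\label{lem:nonspecial}
If $g\geq3$, then $h^0(\ol D)=1$.
\end{lemma}

\begin{proof}
Otherwise $h^0(2P+F^2P)\geq2$ for all $P\in\ol Y(\ol\F_2)$. If $\ol Y$ is hyperelliptic with involution $\iota$, this forces $\iota P\in\{P,F^2P\}$, which holds for only finitely many $P$. If $\ol Y$ is not hyperelliptic and $g\geq4$, it has at most two pencils of degree $3$. They are base point free and separable, so they have only finitely many non-reduced members.

There remains the case of a plane quartic on which $F^2P$ lies on the tangent line at $P$ for every $P$. The pairs $(P,Q)$ with $Q$ on the tangent at $P$ then form the divisor
\[2\cdot\mathrm{diagonal}+\mathrm{graph}(F^2)+\mathrm{graph}(\lambda)\]
on $\ol Y\times\ol Y$, where $\lambda(P)$ is the residual intersection point. The equation of the tangent is cubic in $P$, so this divisor has degree $12$ over the second factor. Hence $\deg\lambda=12-2-4=6$. But a self-map of a curve of genus $3$ has separable degree $1$, so its degree is a power of $2$.
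\end{proof}

Since $T$ descends to $C$, the lift $\varphi$ preserves the completed local ring of $\cC$ at the generic point of $\ol C$. For $u$ in this ring, let $b_u\in\F_2(\ol C)$ be the reduction of $(\varphi(u)-u^2)/2$.

\begin{lemma}\label{lem:b}
Let $u$ be adapted to $Q\in\ol C(\ol\F_2)$, and let $z$ be a function on $\cC$ which is regular at $Q$, with $dz\neq0$ on $\ol C$.
\begin{enumerate}
\item[(a)] The function $b_u$ has at most a simple pole at $Q$. It is regular at $Q$ if $\varepsilon(Q)=0$ or $Q=\pi(\infty)$.
\item[(b)] The function $b_z-(dz/du)^2b_u$ is regular at $Q$, and
\[z+\frac{db_z}{dz}=\frac{dz}{du}\Big(u+\frac{db_u}{du}\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic polynomial of $u$ on the descended correspondence has the form $(Z-u^2)(Z^2-u)+2G(Z)$, where the coefficients of $G$ are regular at $Q$. Substituting the root $\varphi(u)$ gives $(u^4-u)b_u=\ol G(u^2)$. At $\pi(\infty)$ we use that $\varphi$ is $q\mapsto q^2$. This proves (a). The first claim of (b) follows by comparing $\varphi$ with the Frobenius lift $u\mapsto u^2$, which is regular at $Q$. For the second, divide $d\varphi(z)=\varphi(dz/du)\,d\varphi(u)$ by $2$ and reduce.
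\end{proof}

Let $\mathcal P$ be the set of points $Q$ at which $b_u$ has a pole, for $u$ adapted to $Q$. Then $\mathcal P\subseteq\ol C(\F_4)\setminus\{\pi(\infty)\}$.

The element $t$ of Lemma \ref{lem:sep} could have a denominator, so at first we only know that $D(x')-D(x)$ is torsion. The next proposition excludes this.

\begin{proposition}\label{prop:odd}
All $D(x)$ are linearly equivalent. If $g\geq3$, then $d=1$.
\end{proposition}

\begin{proof}
The second claim follows from the first by Lemmas \ref{lem:dev}(b) and \ref{lem:nonspecial}. We prove the first by induction on $\deg f$.

Let $\Lambda=H_1(Y(\CC),\Z)$, $\Lambda_1=\{\lambda\in\Lambda:t\lambda\in\Lambda\}$ and $A=\Lambda/\Lambda_1$. As $t$ is self-adjoint for the intersection form, $(\lambda,\mu)\mapsto t\lambda\cdot\mu$ induces a non-degenerate alternating pairing $A\times A\to\Q/\Z$. So $|A|$ is a square.

Since $f_*H_1(X(\CC),\Z)\subseteq\Lambda_1$, the map $f$ lifts to the unramified cover $Y_1\to Y$ with group $A$. If a path from $x$ to $x'$ maps to a loop $\lambda$, then $D(x')-D(x)$ has class $t\lambda\in(\Lambda\otimes\R)/\Lambda$. Hence $Y_1$ is the normalization of the image of $X$ in $Y\times\Pic^3Y$, it is defined over $\Q_2$, and we must show that $A=0$.

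Suppose that $A\neq0$. Then $g(Y_1)\geq3$, so $T$ descends to $Y_1$ by induction, and $C=Y_1$. By the Riemann--Hurwitz formula $\bar\rho$ is \'etale. It is geometrically Galois with group $A$, and Lemma \ref{lem:points} gives
\begin{equation}\label{eq:count}
\#\ol C(\F_4)\leq2|A|(g-1)+10.
\end{equation}
The torsion points $D(x')-D(x)$ of $J(Y)(R)$ vanish modulo $2$, and the kernel of reduction modulo $4$ is torsion free. So $A$ is killed by $2$, and distinct sheets have $k=1$ in Lemma \ref{lem:dev}. For $0\neq\sigma\in A$ we thus get a non-zero rational section
\[\delta_\sigma=(\sigma^*b_z-b_z)\,(dz)^{-2}\]
on $\ol C$ over $\ol\F_2$, independent of the coordinate $z$ on $\cY$. By Lemma \ref{lem:b} its poles are simple and lie in $\mathcal P\cup\sigma\mathcal P$. Its degree shows that there are at least $4|A|(g-1)$ of them. For $\sigma,\sigma'\in A$ we have $D(x)+D(\sigma\sigma'x)\sim D(\sigma x)+D(\sigma'x)$, so $\sigma'^*\delta_\sigma-\delta_\sigma$ is admissible by Lemma \ref{lem:dev}(c).

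{\bf Case 1:} every $\delta_\sigma$ is $A$-invariant. Then the $\delta_\sigma$ are sections on $\ol Y$, additive in $\sigma$, with at least $4(g-1)$ poles each. A pole of one of $\delta_\sigma,\delta_{\sigma'},\delta_{\sigma\sigma'}$ is a pole of at least two of them. So at least $6(g-1)$ points of $\ol Y$ are poles, and at least half of the fibre over each of them lies in $\mathcal P$. By \eqref{eq:count} we get $|A|(g-1)\leq10$, so $|A|=4$.

On each of these fibres $F^2$ acts by an affine map whose linear part is a square in $\mathrm{GL}_2(\F_2)$. This is an even permutation of four points fixing two of them, hence trivial. So $\#\ol C(\F_4)\geq24(g-1)$, contradicting \eqref{eq:count}.

{\bf Case 2:} some $\delta_\sigma$ is not invariant. By Lemma \ref{lem:nonspecial} we have $g=2$. The $2$-rank of $\ol Y$ is at most $2$, so $|A|=4$ and $A=J(\ol Y)[2](\ol\F_2)$. This group is generated by differences of Weierstrass points. Lemma \ref{lem:a} gives $\sum_\sigma\sigma^*b_z=a$, so every pole of $a$ lies below $\mathcal P$.

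Suppose that $F^2$ acts trivially on $A$. Then every fibre meeting $\mathcal P$ consists of $\F_4$-points, and by \eqref{eq:count} there are at most four such fibres. Each $\delta_\sigma$ has at least $16$ poles, hence a pole at every point of these fibres. So on each of them, for $z$ adapted to the point below, the residues of $b_z\,dz$ are the four distinct elements of $\F_4$. Their sum is $0$. Thus $a$ has no poles, which is impossible for a non-zero section of a line bundle of negative degree.

Otherwise $F$ has order $3$ on $A$, so $h$ is an irreducible cubic and every point of $\ol Y(\F_4)$ is a pole of $a$. The map $F^2$ has exactly one fixed point on the fibre over such a point. Hence $\mathcal P=\ol C(\F_4)$, contradicting $\pi(\infty)\notin\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus2}]
By \eqref{eq:e} it suffices to show that $d\leq2$ and $g(C)\leq6$. We may assume that $d>1$. By Proposition \ref{prop:odd}, Lemma \ref{lem:disc} applies.

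We view $h$ as a binary cubic form over $\F_2$, and compute the divisor of $a=h^3(z^4+z)^{-1}(dz)^{-2}$. Away from the roots of $h$, it has a simple pole at each point above $\PP^1(\F_4)$ and no other zero or pole. These poles are $\F_4$-rational because $r\geq0$, and so $r=0$ away from the roots. At the point $P$ above a root of multiplicity $\mu$, which we may take to be finite, both $h$ and $dz$ have order $2\mu$. Hence $\ord_Pa=2\mu-2\varepsilon(P)$ and $r(P)=\mu-\varepsilon(P)$. This gives the following table, where $n$ is the number of poles of $a$. The last column defines a number $m(P)$ used below.
\[
\begin{array}{|l|c|l|c|}\hline
h&n&\text{points with }r(P)>0&m(P)\\\hline
\text{squarefree and reducible}&4&\text{none}&\\
\text{with a double and a simple root}&6&\text{one, with }r=1&2\\
\text{with a triple root}&8&\text{one, with }r=2&4\\
\text{irreducible}&10&\text{three, with }r=1,\ \varepsilon=0&3\\\hline
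\end{array}
\]
By Lemma \ref{lem:disc}(c), $\bar\rho$ is \'etale where $r=0$. If $d=2$, its discriminant has degree $\leq6$, so $g(C)\leq6$. It remains to exclude $d\geq4$.

We first claim that every point above a pole $P$ of $a$ is $\F_4$-rational. Let $z$ be adapted to $P$, and embed the strict henselization $O$ of $\cY$ at $P$ in $R$. The sheets are then $O$-points, one through each point $Q$ above $P$. If $FQ\neq F^{-1}Q$, then Hensel's lemma gives $\varphi_x(z)\in O$. Two such sheets would make $a$ regular at $P$. So $F^2$ moves at most one point of the fibre, and hence none.

Next we bound the ramification. Let $r(P)>0$, let $z$ be adapted to $P$, and put $\xi=z+db_z/dz$. Derivatives are squares in characteristic $2$, so $d\xi=dz$. We claim that
\begin{equation}\label{eq:xi}
\ord_Q\xi\leq e_Q\,m(P)/2
\end{equation}
for every $Q$ above $P$, where $e_Q$ is the ramification index.

The only possible conjugate of $b_z$ over $\F_2(\ol Y)$, other than itself, is $b_z+a$. So $\xi$ lies in the extension $L=\F_2(\ol Y)(b_z)$ of degree $\leq2$. If $L$ is unramified above $P$, then $\xi$ has order $\leq1$ at its places above $P$, and \eqref{eq:xi} holds. Suppose that $L$ is ramified at $P$. The coefficients of $\frac12(\Pi_x-(Z-z^2)(Z^2-z))$ reduce to elements of $L$ which are integral at $P$ and differ from their conjugates by the coefficients of $B_a$. By Lemma \ref{lem:disc}(b), the different of $L$ has order $\leq2r(P)$ above $P$. Since $d\xi=dz$, the order of $\xi$ there is at most $2r(P)+1$. This proves \eqref{eq:xi} if $h$ is irreducible.

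For a root of multiplicity $\mu\geq2$ we must exclude equality. Put $a'=da/dz$. The norm $\xi(\xi+a')$ of $\xi$ has derivative $a'$, so equality would give $\ord_Pa'=2r(P)=2\mu-2$. But $a'\,(dz)^{-1}$ is independent of the coordinate, and in the hyperelliptic coordinate it equals
\[h^2\big(h'(z^4+z)+h\big)(z^4+z)^{-2}(dz)^{-1}.\]
This has order $\geq4\mu-4>2\mu-2$ at $P$, and \eqref{eq:xi} follows.

By Lemma \ref{lem:b}, the different of $\bar\rho$ has order at most $\ord_Q\xi+2\varepsilon(Q)$ at $Q$. Let $n'$ be the number of ramification points of $\bar\rho$ in $\ol C(\F_4)$. The first claim, Lemma \ref{lem:points} and the Riemann--Hurwitz formula give
\begin{equation}\label{eq:final}
nd+n'\leq\#\ol C(\F_4)\leq2g(C)+8\leq2d+\frac d2\sum_Pm(P)+2n'+10.
\end{equation}

{\bf Case 1:} $n=10$. Here $n'=0$, and \eqref{eq:final} gives $7d\leq20$.

{\bf Case 2:} $n=8$. Here $n'\leq d/2$, and again $7d\leq20$.

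{\bf Case 3:} $n=6$. Here $n'\leq d/2$, so $d\leq4$. If $d=4$, equality holds throughout \eqref{eq:final}, with $n'=2$, $g(C)=9$ and $\#\ol C(\F_4)=26$. The four points above the simple root of $h$ have not been counted. By Lemma \ref{lem:disc}(a), Frobenius permutes them with order dividing $4$, so $\#\ol C(\F_{16})\geq30$. Lemma \ref{lem:points} now gives $33\cdot26+8\cdot30\leq80\cdot9+361$, that is, $1098\leq1081$.

{\bf Case 4:} $n=4$. Here $\bar\rho$ is \'etale, and by Lemma \ref{lem:disc}(a) it factors through a double cover of $\ol Y$ over $\F_2$. Finite \'etale covers and maps between them lift uniquely, so $\rho$ factors over $\Q_2$ through a double cover $Y_1\to Y$ of genus $3$. By Proposition \ref{prop:odd}, $T$ descends to $Y_1$. Hence $C=Y_1$ and $d=2$.
\end{proof}

\section{Morphisms from $X_0(N)$ for even $N$}\label{sec:even}

We use the following facts about forms that are new at a prime $p\mid N$ \cite{AL}. If $p^2\mid N$, then $T_p$ kills them. If $p^2\nmid N$, then $T_p=-w_p$ on them, and $w_p$ is a scalar on each common eigenspace of the $T_\ell$, $\ell\nmid N$, in the $p$-new subspace.

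Let $f$ be defined over $\Q$ and new at $p\mid N$. By Lemma \ref{lem:sep}(a), $S(f)$ is stable under all $T_\ell$ with $\ell\nmid N$. If $p^2\nmid N$, it is therefore stable under $w_p$, which descends to $Y$ by Theorem \ref{thm:BGGP}(a). Integrating the relations above, we find a divisor class $c$ on $Y$ such that
\begin{equation}\label{eq:new}
f_*T_px\sim\begin{cases}c-w_p(f(x))&\text{if }p^2\nmid N,\\ c&\text{if }p^2\mid N.\end{cases}
\end{equation}
In particular, $T_p$ descends along $f$ as soon as $h^0(f_*T_px)=1$ for general $x$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For odd $N$ the theorem follows from Proposition \ref{prop:odd} and \eqref{eq:e}. If $N\equiv2\pmod4$, the class of the degree $2$ divisor $f_*T_2x$ is non-constant by \eqref{eq:new}. It is then in general not a hyperelliptic class, so $T_2$ descends and Lemma \ref{lem:criterion} applies.

Let $4\mid N$. Now the divisors $f_*T_2x$ move in a single class. So $Y$ is hyperelliptic, with involution $\iota$, and
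\begin{equation}\label{eq:half}
\tilde f(\tau+1/2)=\iota\tilde f(\tau).
\end{equation}
Recall that an effective divisor of degree $\leq g$ on a hyperelliptic curve has $h^0=1$ unless it contains a fibre of the hyperelliptic map.

{\bf Case 1:} $3\mid N$. If $f_*T_3x$ contained such a fibre for general $x$, we would have $\tilde f(\tau+1/3)=\iota\tilde f(\tau)$ identically. Applying this three times gives $\tilde f=\iota\tilde f$, which is absurd. Since $f$ is new at $3$, the correspondence $T_3$ descends, and $f$ is modular.

{\bf Case 2:} $3\nmid N$. By Lemma \ref{lem:sep}(b) we can use Setup \ref{setup} with $\ell=3$, and we must show that $d=1$. The classes $D(x')-D(x)$ are torsion by Lemma \ref{lem:sep}(a), and they vanish modulo $3$. The kernel of reduction in $J(Y)(R)$ is torsion free, so all $D(x)$ are linearly equivalent. If $g\geq4$, then $\ol D=Fy+3F^{-1}y$ has $h^0=1$, and $d=1$ by Lemma \ref{lem:dev}(b).

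Suppose that $g=3$ and $d>1$. The section $a=h^4(z^9-z)^{-1}(dz)^{-3}$ has order $\pm1$ at the Weierstrass points, and order $0$ or $-1$ elsewhere. By Lemma \ref{lem:disc} we have $r=0$ everywhere, and $\bar\rho$ is \'etale.

Take for $z$ a coordinate on $\cY/\iota\cong\PP^1_{\Z_3}$. By \eqref{eq:half}, replacing $\tau$ by $\tau+1/2$ applies $\iota$ to both $\tilde f(\tau)$ and $f_*T_3\tau$. So $\iota$ lifts to an involution of $C$ which fixes the coefficients of $\Pi_x$. It follows that $G=\Gal(K/\ol\F_3(z))$, acting on $R$, permutes the $d$ polynomials $\Pi_x$. It does so transitively, because $\ol C$ is geometrically irreducible. It fixes $B_a$, since $a=h_0(z)^2/(z^9-z)$. By Lemma \ref{lem:disc}(a) it acts through a $3$-group.

On the other hand, $\bar\rho$ is \'etale and $\ol Y\to\PP^1$ has degree $2$. So each inertia subgroup of $G$ acts through a group of order $\leq2$, hence trivially. As $\PP^1$ is simply connected, $G$ acts trivially. This contradicts $d>1$.
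\end{proof}

\section{Squarefree levels and new morphisms}\label{sec:app}

The group $\Gamma_f$ lies in the commensurator $\PGL_2^+(\Q)$ of $\PSL_2(\Z)$. We will use its action on the tree of $\PGL_2(\Q_p)$. A group with a bounded orbit on this tree fixes a vertex or stabilizes an edge. Edges are always unoriented.

\begin{proof}[Proof of Corollary \ref{cor:squarefree}]
The variety $J_0(N)$ is semistable, so all its endomorphisms are defined over $\Q$ \cite{Ribet}. Hence $S(f)$ is defined over $\Q$. By Theorem \ref{thm:BGGP}(a) the field $f^*\CC(Y)$ is stable under $\operatorname{Aut}(\CC)$, so $f$ descends to $\Q$. Theorems \ref{thm:main} and \ref{thm:genus2} therefore apply, and for (a) it remains to identify $\Gamma_f$.

In the tree at $p$, the fixed set of $\Gamma_0(N)$ is the standard edge if $p\mid N$ and the standard vertex otherwise. After composing $f$ with an Atkin--Lehner involution, we may assume that, at every $p$, the group $\Gamma_f$ fixes the standard vertex, or $p\mid N$ and it stabilizes the standard edge. Then $\Gamma_f$ normalizes $\Gamma_0(M_0)$ for some $M_0\mid N$. Every group between $\Gamma_0(N)$ and $\mathrm{SL}_2(\Z)$ has the form $\Gamma_0(M)$ with $M\mid N$ \cite{Newman}. So $\Gamma_f\cap\Gamma_0(M_0)$ is such a group, and it is normal in $\Gamma_f$. For squarefree $M$, the normalizer of $\Gamma_0(M)$ is generated by $\Gamma_0(M)$ and the Atkin--Lehner matrices \cite{AL}. This proves (a).

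If $f$ factors through $X_0^*(N)$, then $\Gamma_f$ contains $w_p$ for each $p\mid N$, so it stabilizes the standard edge there. Thus $X_f=X_0^*(N)$, and (b) follows from (a) and Theorem \ref{thm:aut}(b). For a prime $p$, the curve $X_f$ is $X_0(p)$ or $X_0^+(p)$. By Theorem \ref{thm:aut}(a) and (b), the case $e(f)=2$ does not occur, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Let $f$ be the given morphism. It is modular by Theorem \ref{thm:main}. The group $G=\PGL_2(\mathbb A_{\rm fin})$ acts over $\Q$ on the tower of modular curves \cite[Chapter 6]{Shimura}. The regular differentials on the tower form the direct sum of the representations $\bigotimes_p\pi_{h,p}$, where $h$ now runs over the newforms of weight $2$ and trivial character.

Let $H\subset G$ be the stabilizer of $f$. It contains the level group $K_0(N)$, and $G=\PGL_2^+(\Q)K_0(N)$. The curves of the tower are irreducible over $\Q$ and $f$ is defined over $\Q$, so $H\cap\PGL_2^+(\Q)=\Gamma_f$. Hence $H$ is compact and its space of invariant differentials is $S(f)$. Let $H_p$ be the projection of $H$ to $\PGL_2(\Q_p)$.

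Let $p\mid N$, with $p\geq7$ or $p^2\nmid N$. We claim that $H_p$ has an orbit consisting of at most two edges. If not, then $H_p$ fixes a vertex, and we show that it is the whole stabilizer of that vertex. For $p^2\nmid N$ this holds because it properly contains an Iwahori subgroup. For $p\geq7$, its image in $\PGL_2(\F_p)$ contains a split Cartan subgroup and has no orbit of size $\leq2$ on $\PP^1(\F_p)$. So the image is everything \cite[Propositions 14 and 17]{Serre72}. Then $H_p$ contains the corresponding conjugate of $\PSL_2(\Z_p)$ \cite[IV.3.4, Lemma 3]{SerreBook}, as well as the diagonal unit matrices, and these generate the stabilizer.

Now $S(f)$ contains a newform $h$ of level $N$, and $H_p$ stabilizes the line of newvectors in $\pi_{h,p}$. The stabilizer of the vertex is generated by conjugates of the $p$-component of $K_0(N)$, so it acts trivially on this line. Thus $\pi_{h,p}$ is unramified, a contradiction. This proves the claim.

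Let $M\mid N$ be a product of distinct primes as in the claim, and suppose that $X_0^*(M)$ has positive genus. Then there is a newform $h$ of some level $M'\mid M$ fixed by all Atkin--Lehner involutions. The representation $\pi_{h,p}$ has a non-zero vector fixed by the stabilizer of an edge if $p\mid M'$, and of a vertex otherwise. In each case $H_p$ has an orbit of at most two such edges or vertices, and the sum of the corresponding vectors is fixed by $H_p$. The sum is non-zero: two distinct stabilizers generate a group containing $\PSL_2(\Q_p)$, which preserves no line in $\pi_{h,p}$. So $S(f)$ meets the representation of $h$, and $M'=N$ because $f$ is new. We conclude that $X_0^*(M)$ has genus $0$ unless $M=N$.

By Theorem \ref{thm:aut}(c), all prime factors of $N$ lie in $\mathcal M$. Let $N$ be squarefree. If it has two prime factors, then $N\leq59\cdot71$. If it has more, and $p$ is the smallest, then $p^2<N/p\leq119$ and $N\leq7\cdot119$.

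The map $X_0(4189)\to X_0^*(4189)$ is new, because $X_0^+(59)$ and $X_0^+(71)$ have genus $0$. By Ogg's count of supersingular points \cite{Ogg}, \cite[Lemma 3.20]{BGGP}, its target has at least $60\cdot72/48=90$ points over $\F_4$. So its genus is greater than $3$ by Lemma \ref{lem:points}.

For the last assertion, apply Theorem \ref{thm:BGGP}(c) to each prime in $\mathcal M$, Theorem \ref{thm:BGGP}(b) in genus $2$, and Corollary \ref{cor:squarefree}(c) at prime levels.
\end{proof}

We finish with the case that remains open.

\begin{question}\label{q}
Is every morphism over $\Q$ from $X_0(N)$ to a curve of genus $\geq3$ modular, with no hypothesis at $2$ or $3$?
\end{question}

If $N$ is even and $f$ is not new at $2$, the space $S(f)$ need not be stable under $T_2$. The class of $f_*T_2x$ then need not be determined by $f(x)$, even up to torsion, and the arguments above do not apply. We know of no counterexample.

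\end{document}
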